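\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\ser}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\El}{\cE_{\log}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Res}{Res}
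\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf Construction and existence of twisted modules\\ for quantum vertex algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the Li--Tan--Wang construction of weak quantum vertex algebras and their twisted modules to arbitrary automorphisms, and we prove a converse. An irreducible, strongly finitely generated conformal quantum vertex algebra of CFT type has a nonzero $\sigma$-twisted module if and only if $1\otimes\sigma$ commutes with its Yang--Baxter operator. The main step shows that a strongly finitely generated vertex operator superalgebra of CFT type has a nonzero twisted module for every automorphism, with no $C_2$-cofiniteness assumption.
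\end{abstract}

\section{Introduction}

Weak quantum vertex algebras were introduced by Li \cite{li-qva1}, following the work of Etingof and Kazhdan \cite{ek}. They keep the associativity of vertex algebras and replace locality by a braided version called $\cS$-locality. Their twisted modules were first studied by Li, Tan and Wang \cite{ltw}. The main theorem of that paper (Theorem 3.13) starts from an $\cS$-local subset of $\Hom(W,W((x^{1/N})))$ whose span is $\Z/N\Z$-graded. It produces a weak quantum vertex algebra, an automorphism $\theta$ with $\theta^N=1$, and a $\theta$-twisted module structure on $W$. For local sets this goes back to \cite{li-twisted}. Still in the local case, Huang \cite{h-log} introduced twisted modules for automorphisms of infinite order, and Bakalov \cite{bak} proved the corresponding construction theorem for logarithmic fields. For the relation to connections see \cite{iw}.

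Such theorems take the twisted fields as given. They do not say which pairs $(V,\sigma)$ are obtained, that is, which automorphisms admit faithful twisted modules. This is a well-known problem already for vertex operator algebras. Dong, Li and Mason \cite{dlm2} proved existence when $V$ is simple and $C_2$-cofinite and $\sigma$ has finite order. Existence for general grading-restricted vertex algebras is asserted in \cite{h-exist} (see also \cite[Corollary 4.5]{h-survey}). That assertion cannot hold in the stated generality: the direct sum of two copies of a vertex operator algebra has no nonzero module twisted by the flip (Example \ref{eflip}). Thus a proof must use some further hypothesis on $V$. We use no result of \cite{h-exist}.

In this paper we strengthen the theorem of Li, Tan and Wang, and for a large class of algebras we turn it into an equivalence. First, we allow arbitrary complex powers of $x$ and logarithms, and we drop the grading hypothesis. Every $\cS$-local set of such fields, together with its images under the monodromy $\theta$, generates a weak quantum vertex algebra with $W$ as a faithful $\theta$-twisted module (Theorem \ref{tconstruction}). The conclusion also gains a new assertion: $\theta$ is \emph{$\cS$-central}. For a non-degenerate algebra this means that $1\otimes\theta$ commutes with the Yang--Baxter operator $\cS(x)$, whereas a general automorphism $\sigma$ only satisfies $[\sigma\otimes\sigma,\cS(x)]=0$.

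Our main result, Theorem \ref{tmain}, says that this is the only obstruction. Let $V$ be an irreducible conformal weak quantum vertex algebra which is of CFT type and strongly finitely generated, and let $\sigma$ be any automorphism fixing the conformal vector. Then $(V,\sigma)$ arises from the construction if and only if $V$ has a nonzero $\sigma$-twisted module, and this happens if and only if $\sigma$ is $\cS$-central. The obstruction does occur, even for an involution of one of the algebras $V_{\mathbf Q}$ considered in \cite{ltw}.

The heart of the proof is Theorem \ref{tsuper}: every strongly finitely generated vertex operator superalgebra of CFT type, simple or not, has a nonzero twisted module for every automorphism. As in \cite{dlm2}, we pass from traces on $V$ to the twisted sector by exchanging the two cycles of a torus. The differential equations used there are not available to us, and we replace them by estimates. Suppose that the eigenvalues of $\sigma$ have absolute value one and that there is no twisted module. We show that a certain graded trace $\str_V ge^{-tL(0)}$ then decays like $\exp(-\eta t^{-3/2})$ as $t\to0$, which the Phragm\'en--Lindel\"of principle forbids. Generic freeness removes the condition on the eigenvalues, and Deligne's theorem on tensor categories \cite{de} reduces the quantum case to superalgebras.

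We do not settle the existence problem without strong finite generation, and we do not claim that our modules have finite-dimensional weight spaces.

Section 2 contains the definitions and the obstruction, and Section 3 the general construction. Existence is proved for superalgebras in Section 4 and for quantum vertex algebras in Section 5.

\section{Twisted modules for arbitrary automorphisms}

In this section we define twisted modules with logarithms and derive a necessary condition for their existence. We work over $\C$, and write $\ii=\sqrt{-1}$ and $\N=\{0,1,2,\dots\}$.

Call a subset of $\C\times\N$ \emph{admissible} if its projection to $\C$ has finite fibers and has image in a finite union of sets $\beta+\N$. For a vector space $W$, let $W\ser{x_1,\dots,x_n}$ consist of the formal series in the monomials $\prod_jx_j^{\beta_j}(\log x_j)^{k_j}$, with coefficients in $W$, whose support lies in a product of $n$ admissible sets. Such series can be differentiated and multiplied by elements of $\C((x_1,\dots,x_n))$, and their variables can be set equal. Substitutions such as $x_1=x+z$ are defined by Taylor expansion in $z$. Set
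$$\El(W)=\Hom(W,W\ser{x}).$$
This space contains the logarithmic fields of \cite{bak}. The \emph{monodromy} $\theta$ acts on it by
$$x^\beta\mapsto e^{-2\pi\ii\beta}x^\beta,\qquad \log x\mapsto\log x-2\pi\ii.$$

For fields $a,b,a^{(i)},b^{(i)}\in\El(W)$ and series $f_i\in\C((x))$, finite in number, we write $a\cdot b\sim\sum_if_i\,b^{(i)}\cdot a^{(i)}$ if
\begin{equation}\label{eexchange}
(x_1-x_2)^ka(x_1)b(x_2)=\sum_i(x_1-x_2)^kf_i(x_2-x_1)\,b^{(i)}(x_2)a^{(i)}(x_1)
\end{equation}
for all large $k$. A set $U$ of fields is \emph{$\cS$-local} if all $a,b\in U$ satisfy such a relation with $a^{(i)},b^{(i)}\in U$. Applying $\theta^m$ in the variable $x_1$ alone, and $\theta^n$ in $x_2$ alone, we see that (\ref{eexchange}) implies
\begin{equation}\label{eseparate}
\theta^ma\cdot\theta^nb\sim\sum_if_i\,\theta^nb^{(i)}\cdot\theta^ma^{(i)}\qquad(m,n\in\Z).
\end{equation}

A \emph{nonlocal vertex algebra} is a space $V$ with a vector $\vac$ and a linear map $Y:V\to\Hom(V,V((x)))$, $Y(v,x)=\sum_nv_nx^{-n-1}$, such that $Y(\vac,x)=1$, $Y(v,x)\vac\in v+xV[[x]]$, and
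$$(x_0+x_2)^lY(u,x_0+x_2)Y(v,x_2)w=(x_0+x_2)^lY(Y(u,x_0)v,x_2)w$$
for $l$ large, depending on $u,v,w$. Put $\cD v=v_{-2}\vac$. For vectors of $V$, the symbol $\sim$ refers to their vertex operators on $V$. One calls $V$ a \emph{weak quantum vertex algebra} if $Y(V)$ is $\cS$-local, and \emph{irreducible} if $V$ is an irreducible $V$-module.

\begin{rem}\label{rfacts}
We shall use three known results about a nonlocal vertex algebra $V$.

(a) The relation $u\cdot v\sim\sum_if_i\,v^{(i)}\cdot u^{(i)}$ is equivalent to
$$Y(u,z)v=\sum_if_i(-z)e^{z\cD}Y(v^{(i)},-z)u^{(i)}$$
(\cite[Corollary 5.3]{li-qva1}).

(b) If $V$ is generated by a subspace $U$ with $Y(U)$ $\cS$-local, then $V$ is a weak quantum vertex algebra (\cite[Proposition 2.6]{ltw}).

(c) An irreducible weak quantum vertex algebra of countable dimension is non-degenerate \cite{li-qva2}. For a non-degenerate weak quantum vertex algebra the tensor $\cS(x)(v\otimes u)=\sum_iv^{(i)}\otimes u^{(i)}\otimes f_i(x)$ in (a) is determined by $u,v$. The operator $\cS(x)$ satisfies the quantum Yang--Baxter equation and
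\begin{gather}
\cS(x)\cS^{21}(-x)=1,\qquad[\cD\otimes1,\cS(x)]=-\tfrac{d}{dx}\cS(x),\label{eunitary}\\
\cS(z)(Y(x)\otimes1)=(Y(x)\otimes1)\cS^{23}(z)\cS^{13}(z+x),\label{ehexagon}
\end{gather}
where $Y(x)(u\otimes v)=Y(u,x)v$. That is, $V$ is a quantum vertex algebra (\cite{ek}, \cite{li-qva1}; see \cite[Section 2]{kl}).
\end{rem}

\begin{de}\label{dtwisted}
Let $\sigma$ be any automorphism of a nonlocal vertex algebra $V$. A \emph{$\sigma$-twisted $V$-module} is a space $W$ with a linear map $Y_W:V\to\El(W)$ such that $Y_W(\vac,x)=1_W$ and $Y_W(\sigma v,x)=\theta Y_W(v,x)$, and such that for $u,v\in V$ and large $k$,
\begin{gather}
(x_1-x_2)^kY_W(u,x_1)Y_W(v,x_2)\in\Hom(W,W\ser{x_1,x_2}),\label{emod1}\\
z^kY_W(Y(u,z)v,x_2)=\big((x_1-x_2)^kY_W(u,x_1)Y_W(v,x_2)\big)\big|_{x_1=x_2+z}.\label{emod2}
\end{gather}
It is \emph{faithful} if $Y_W$ is injective.
\end{de}

The fields fixed by $\theta^N$ form $\Hom(W,W((x^{1/N})))$, so for $\sigma^N=1$ this is the definition of \cite{ltw}. Taking $v=\vac$ in (\ref{emod2}) gives $Y_W(\cD u,x)=\frac d{dx}Y_W(u,x)$. For $\sigma$ of finite order the next result is also in \cite{ltw}.

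\begin{prop}\label{ptransfer}
Let $W$ be a $\sigma$-twisted $V$-module. A relation $u\cdot v\sim\sum_if_i\,v^{(i)}\cdot u^{(i)}$ in $V$ implies the same relation for the fields on $W$. The converse holds if $W$ is faithful.
\end{prop}

\begin{proof}
The substitution $x_1=x+z$, $x_2=x$ is injective on $W\ser{x_1,x_2}$. Indeed, with $z=xy$ it sends $x_1^\beta x_2^\gamma(\log x_1)^k(\log x_2)^l$ to
$$x^{\beta+\gamma}(1+y)^\beta\big(\log x+\log(1+y)\big)^k(\log x)^l.$$
Only finitely many terms have a given value of $\beta+\gamma$, and the series $(1+y)^\beta$ are linearly independent over the polynomial ring $\C[\log x,\log(1+y)]$.

For large $k$, both sides of the relation (\ref{eexchange}) on $W$ lie in $\Hom(W,W\ser{x_1,x_2})$. By (\ref{emod2}), the substitution turns them into $z^kY_W(\cdot,x)$ applied to the two sides of the identity in Remark \ref{rfacts}(a). Both assertions follow.
\end{proof}

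In particular, for vertex superalgebras Definition \ref{dtwisted} gives the usual weak twisted modules (cf. \cite{bak}).

\begin{de}
An automorphism $\sigma$ is \emph{$\cS$-central} if every relation $u\cdot v\sim\sum_if_i\,v^{(i)}\cdot u^{(i)}$ in $V$ implies $\sigma u\cdot v\sim\sum_if_i\,v^{(i)}\cdot\sigma u^{(i)}$.
\end{de}

In the situation of Remark \ref{rfacts}(c) this says that $\cS(x)$ commutes with $1\otimes\sigma$, or equivalently, by (\ref{eunitary}), with $\sigma\otimes1$. Proposition \ref{ptransfer} and (\ref{eseparate}) give:

\begin{coro}\label{ccentral}
If $V$ has a faithful $\sigma$-twisted module, then $\sigma$ is $\cS$-central.
\end{coro}

\begin{example}\label{eflip}
Let $V=V'\oplus V'$ with $V'$ a vertex operator algebra, and let $\sigma$ exchange the summands. The vector $e=(\vac,-\vac)$ satisfies $\cD e=0$, $\sigma e=-e$ and $Y(e,z)e=\vac_V$. On a $\sigma$-twisted module $W$ the field $Y_W(e,x)$ is constant, hence fixed by $\theta$, hence zero. Then (\ref{emod2}) gives $1_W=0$, so $W=0$.
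\end{example}

\section{General construction with arbitrary monodromy}

In this section we extend the construction of \cite{ltw} to $\El(W)$. As in \cite{li-qva1} and \cite{ltw}, we go through compatible sets.

Put $P_k(x_1,\dots,x_n)=\prod_{i<j}(x_i-x_j)^k$. A sequence $(a_1,\dots,a_n)$ in $\El(W)$ is \emph{compatible} if
$$P_k\,a_1(x_1)\cdots a_n(x_n)\in\Hom(W,W\ser{x_1,\dots,x_n})$$
for some $k$, and a set is compatible if all its finite sequences are. For a compatible sequence set
$$[a_1,\dots,a_n](z_1,\dots,z_n)=\frac{\big(P_k\,a_1(x_1)\cdots a_n(x_n)\big)|_{x_j=x+z_j}}{P_k(z_1,\dots,z_n)}.$$
This lies in the localization of $\El(W)[[z_1,\dots,z_n]]$ at the differences $z_i-z_j$, and it is independent of $k$. For a compatible pair define
$$Y_\cE(a,z)b=\sum_{m\in\Z}(a_mb)z^{-m-1}=[a,b](z,0).$$

\begin{lem}\label{lcompatible}
Every $\cS$-local subset of $\El(W)$ is compatible.
\end{lem}

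\begin{proof}
Fix $j$, and use (\ref{eexchange}) to move the field with variable $x_j$ to the right end of $P_k\,a_1(x_1)\cdots a_n(x_n)w$. Only finitely many relations are needed, so one large $k$ works for all $w\in W$. We get a finite sum of power series times products of fields, each ending in some $b(x_j)w$. Hence the support in the variable $x_j$ is admissible. This holds for every $j$.
\end{proof}

\begin{lem}\label{ldong}
If $(a,b)$ and $(\dots,a,b,\dots)$ are compatible, then so is $(\dots,a_mb,\dots)$ for every $m$. Moreover, as Laurent series in $z_0$,
$$[\dots,Y_\cE(a,z_0)b,\dots](\dots,z,\dots)=[\dots,a,b,\dots](\dots,z+z_0,z,\dots).$$
\end{lem}

\begin{proof}
Let $y',y$ be the variables of $a,b$, and substitute $y'=y+z_0$ in $P_k\cdots a(y')b(y)\cdots$ with $k$ large. The result is $Q\sum_{j\ge0}C_jz_0^j$, where
$$\sum_{j\ge0}C_jz_0^j=z_0^k\cdots\big(Y_\cE(a,z_0)b\big)(y)\cdots$$
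and $Q$ is a polynomial whose value $Q_0$ at $z_0=0$ is a product of differences of the remaining variables. Each coefficient of the result maps $W$ into $W\ser{\dots,y,\dots}$. By induction on $j$, so does $Q_0^{j+1}C_j$. This proves compatibility. To get the formula, reduce modulo $z_0^{j+1}$, multiply by $Q_0^{j+1}$, expand all the remaining variables at $x$, and divide by $z_0^kQQ_0^{j+1}$.
\end{proof}

We can now prove the construction theorem.

\begin{thm}\label{tconstruction}
Let $U$ be any $\cS$-local subset of $\El(W)$. There is a smallest compatible subspace $\langle U\rangle_\theta$ which contains $U$ and $1_W$ and is closed under $\theta^{\pm1}$ and all products $a_mb$. With $Y_\cE$ and $1_W$ it is a weak quantum vertex algebra, $\theta$ is an $\cS$-central automorphism of it, and $W$ is a faithful $\theta$-twisted module with $Y_W(a,x)=a(x)$.
\end{thm}

\begin{proof}
By (\ref{eseparate}) the set $U'=\bigcup_{m\in\Z}\theta^mU$ is $\cS$-local, so the span of $U'$ and $1_W$ is compatible. Adjoining all products to a compatible subspace keeps it compatible, by repeated use of Lemma \ref{ldong}. Iterate this and let $V$ be the union. Since monodromy commutes with our substitutions, $\theta(a_mb)=(\theta a)_m(\theta b)$. Hence $V$ is stable under $\theta^{\pm1}$, and $V=\langle U\rangle_\theta$.

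We have $Y_\cE(1_W,z)a=a$ and $Y_\cE(a,z)1_W=a(x+z)$. For $a,b,c\in V$ write
$$[a,b,c](z_1,z_2,0)=\frac{H(z_1,z_2)}{z_1^kz_2^k(z_1-z_2)^k}$$
with $H$ a power series. By Lemma \ref{ldong}, both $Y_\cE(a,z_0+z_2)Y_\cE(b,z_2)c$ and $Y_\cE(Y_\cE(a,z_0)b,z_2)c$ become $(z_0z_2)^{-k}H(z_0+z_2,z_2)$ after multiplication by $(z_0+z_2)^k$. So $V$ is a nonlocal vertex algebra with automorphism $\theta$, and $W$ is a faithful twisted module by the definition of $Y_\cE$. By Proposition \ref{ptransfer} the relations among the generators $U'$ hold in $V$. Now apply Remark \ref{rfacts}(b) and Corollary \ref{ccentral}.
\end{proof}

If $U\subset\Hom(W,W((x^{1/N})))$ spans a graded subspace, this gives \cite[Theorem 3.13]{ltw}.

\section{Existence of twisted modules for superalgebras}

In this section we define universal twisted modules by generators and relations, and we prove that they do not vanish for vertex operator superalgebras.

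\begin{de}\label{dfinite}
A \emph{conformal weak quantum vertex algebra of finite type} is a weak quantum vertex algebra $V=\bigoplus_{n\in\frac12\N}V_{(n)}$, with $\wt(u_mv)=\wt u+\wt v-m-1$, and a vector $\omega\in V_{(2)}$, such that:

(i) the modes $L(n)=\omega_{n+1}$ satisfy the Virasoro relations, $L(-1)=\cD$, $L(0)$ gives the grading, and $v\cdot\omega\sim\omega\cdot v$ for all $v$;

(ii) $V_{(0)}=\C\vac\ne0$ (CFT type);

(iii) $V$ is spanned by the vectors $a^1_{-n_1}\cdots a^p_{-n_p}\vac$ with $p\ge0$ and $n_j\ge1$, where the $a^j$ lie in a fixed finite set of homogeneous vectors of positive weight (strong finite generation).

A vertex superalgebra with these properties and with $\omega$ even is called a \emph{vertex operator superalgebra of finite type}. No relation between parity and weight is assumed. From now on automorphisms fix $\omega$, and automorphisms of superalgebras are even.
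\end{de}

Let $V$ be as in Definition \ref{dfinite}, with an automorphism $\sigma$. The spaces $V_{(n)}$ are finite-dimensional. The unipotent part of $\sigma$ is $e^{2\pi\ii\cN}$ with $\cN$ a locally nilpotent derivation. By (iii) the eigenvalues of $\sigma$ generate a finitely generated subgroup of $\C^\times$. Write it as the product of a finite group and a free abelian group with basis $\lambda_1,\dots,\lambda_r$. A vector $v$ is called homogeneous if it has a definite weight (and parity) and lies in a generalized eigenspace of $\sigma$. Its eigenvalue is then
$$e^{2\pi\ii\alpha(v)}\lambda_1^{\chi_1(v)}\cdots\lambda_r^{\chi_r(v)},\qquad\alpha(v)\in[0,1)\cap\mathbb Q,\quad\chi(v)\in\Z^r.$$
For $s\in\C^r$ put
$$\cA_sv=\big(\alpha(v)+s\cdot\chi(v)+\cN\big)v,\qquad\sigma_s=e^{2\pi\ii\cA_s}.$$
Each $\sigma_s$ is an automorphism, and $\sigma_s=\sigma$ for all $s$ in a coset $s_0+\Z^r$.

Assume that $V$ has a constant operator $\cS(v\otimes u)=\sum_iv^{(i)}\otimes u^{(i)}$, commuting with $L(0)$ and $\sigma$ on each factor, such that $u\cdot v\sim\sum_iv^{(i)}\cdot u^{(i)}$. For a superalgebra we take $\cS(v\otimes u)=(-1)^{|u||v|}v\otimes u$.

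Let $T$ be the tensor algebra on symbols $v(n)$, with $n\in\Z$, which are linear in $v\in V$. A \emph{letter} is a symbol with $v$ homogeneous. Given $\mu\in\R^r$, put
$$\deg_\mu v(n)=\wt v-n-1-\alpha(v)-\mu\cdot\chi(v).$$
The \emph{levels} of a word $X_1\cdots X_k$ in the letters are the numbers $h_j=\deg_\mu(X_{j+1}\cdots X_k)$, $0\le j<k$. A word is \emph{negative} if one of its levels is negative. The \emph{relations} are the elements $\vac(n)-\delta_{n,-1}$ and the formal sums
\begin{align}
&\sum_{j\ge0}(-1)^j\binom lj\Big(u(m+l-j)v(n+j)-(-1)^l\sum_iv^{(i)}(n+l-j)u^{(i)}(m+j)\Big)\nonumber\\
&\qquad-\sum_{j\ge0}\Big(\Big(\binom{m+\cA_s}{j}u\Big)_{l+j}v\Big)(m+n-j+\epsilon),\label{erelation}
\end{align}
where $l,m,n\in\Z$, the vectors are homogeneous, and $\epsilon=\lfloor\alpha(u)+\alpha(v)\rfloor$. This is a braided form of the Borcherds identity of \cite{bak}. The relations are homogeneous for $\deg_\mu$.

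If $R$ is a relation and $X,X'$ are words, all but finitely many terms of $XRX'$ are negative. Let $M(s,\mu)$ be the quotient of $T$ by the span of the negative words and of all $XRX'$. It is a left $T$-module generated by the image of $1$.

\begin{lem}\label{lmodule}
The space $M=M(s,\mu)$ is a $\sigma_s$-twisted $V$-module with $Y_M(v,x)=\bar Y(x^{-\cA_s}v,x)$, where $\bar Y(v,x)=\sum_nv(n)x^{-n-1}$.
\end{lem}

\begin{proof}
Since negative words vanish, $\bar Y(v,x)\in\Hom(M,M((x)))$. The vacuum and monodromy axioms are clear. The relations (\ref{erelation}) are the coefficients of
\begin{align*}
&x_0^{-1}\delta\Big(\frac{x_1-x_2}{x_0}\Big)\bar Y(u,x_1)\bar Y(v,x_2)-x_0^{-1}\delta\Big(\frac{x_2-x_1}{-x_0}\Big)\sum_i\bar Y(v^{(i)},x_2)\bar Y(u^{(i)},x_1)\\
&\qquad=x_1^{-1}\delta\Big(\frac{x_2+x_0}{x_1}\Big)Y_M\big(Y((x_2+x_0)^{\cA_s}u,x_0)x_2^{\cA_s}v,x_2\big).
\end{align*}
Multiply by $x_0^k$ with $k$ large. Taking $\Res_{x_0}$ shows that $(x_1-x_2)^k\bar Y(u,x_1)\bar Y(v,x_2)$ maps $M$ into $M((x_1,x_2))$. Taking $\Res_{x_1}$ then gives its value at $x_1=x_2+x_0$. Replacing $u,v$ by $x_1^{-\cA_s}u$, $x_2^{-\cA_s}v$, we obtain (\ref{emod1}) and (\ref{emod2}).
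\end{proof}

For the rest of this section $V$ is a vertex operator superalgebra of finite type. Our first goal is to show that $M(\mu,\mu)\ne0$. Fix $\mu\in\R^r$ and put
$$g=\sigma_\mu^{-1}e^{2\pi\ii L(0)}.$$
This is an automorphism whose eigenvalues have absolute value one. Fix $d\ge1$ so large that $H=\bigoplus_{0<n\le d}V_{(n)}$ contains the generators in (iii), and fix a homogeneous basis $\mathbf B$ of $\C\vac\oplus H$. The letter $C$ denotes constants which may change from line to line. They may depend on $V,g,\cN,\mathbf B$, but not on the number $k$ of vertex operators, on their modes, or on the parameter $t$ below.

We begin with a quantitative form of the Poincar\'e--Birkhoff--Witt spanning argument of \cite{kl-span} and \cite{li-poisson}. For trace estimates in the affine case compare \cite{hlz}.

\begin{lem}\label{lbound}
We have $\dim V_{(n)}\le e^{C\sqrt n}$. Let $k\ge1$ and $v^1,\dots,v^k\in\mathbf B$, and suppose that $v^j_{n_j}$ has degree $m_{j-1}-m_j$, where $m_j\in\frac12\N$ and $m_0=m_k$. With $m_-=\min m_j$ and $m_+=\max m_j$,
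$$\big|\str_{V_{(m_k)}}v^1_{n_1}\cdots v^k_{n_k}g\big|\le e^{C\sqrt{m_-}}(m_++2)^{Ck}.$$
\end{lem}

\begin{proof}
Put $m=m_+$ and $K=m+4d^2(m+1)$. Call a quantity \emph{moderate} if its absolute value is at most $(m+2)^C$. Take a homogeneous Jordan basis for $g$ on $H$, rescaled so that the nonzero off-diagonal entries equal $1/(m+2)$. The change of basis and its inverse have moderate entries.

A \emph{monomial} is a product $A=a^1_{n_1}\cdots a^p_{n_p}$ of modes of these basis vectors. Put $f(A)=\sum_j\wt a^j$, so that $p\le2f(A)$. The \emph{height} of $A$ is the largest weight reached while applying $A$ to $\vac$. Monomials that pass through a negative weight kill $\vac$ and are discarded. Order the modes by degree, breaking ties by an order on the basis. Call $A$ \emph{standard} if its factors are nonincreasing from left to right and have positive degrees. A standard monomial of degree $n$ has at most $2n$ factors, and by the usual bound for colored partitions there are at most $e^{C\sqrt n}$ of them.

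We claim that there is a moderate $\rho\ge1$ with the following property: whenever $\mathrm{height}(A)+2df(A)\le K$,
\begin{equation}\label{estraighten}
A\vac=\sum_{B\text{ standard}}c_BB\vac\quad\text{with}\quad\sum_B|c_B|\rho^{f(B)}\le2\rho^{f(A)}.
\end{equation}
Sort $A$ by at most $p^2$ adjacent transpositions, each moving a smaller mode to the right. These do not increase the height, and the sorted monomial is standard or kills $\vac$. Each transposition produces a supercommutator
$$[a_n,b_{n'}]=\sum_{j\ge0}\binom nj(a_jb)_{n+n'-j}.$$
Express $a_jb$ by (iii), using generators of total weight at most $\wt a+\wt b-1$, and expand its modes by normally ordered products. Each resulting product has at most $4d$ factors. Those with nonnegative index stand on the right, and they raise the weight by at most $2d$ at any stage. The remaining factors have positive degree. Thus in each new monomial $f$ has dropped by at least $1$, and the height has grown by at most $2d$. All intermediate weights lie in $[0,K]$, so the number of new monomials and their coefficients are moderate. Choose $\rho$ to be at least twice a common bound for the sum of the absolute values of these coefficients. Then (\ref{estraighten}) follows by induction on $f(A)$.

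In particular, standard monomials span $V_{(n)}$ for $n\le m$. As $m$ is arbitrary, this proves the first assertion. Give these spaces the norm
$$\|v\|=\min\Big\{\sum_B|c_B|\rho^{f(B)}\;:\;v=\sum_{B\text{ standard}}c_BB\vac\Big\}.$$
By (\ref{estraighten}), a mode of a Jordan basis vector between two of these spaces has norm at most $2\rho^d$. Likewise $\|g\|\le2(1+\frac1{m+2})^{2m}\le2e^2$, and the parity operator has norm one. So the supertrace is the trace of an operator of norm at most $(m+2)^{Ck}$ and of rank at most $\dim V_{(m_-)}$.
\end{proof}

For $0<t<1$ consider the trace functions of \cite{zhu} and \cite{dlm2}:
$$F(v^1,w_1;\dots;v^k,w_k)=\str_VY(e^{w_1L(0)}v^1,e^{w_1})\cdots Y(e^{w_kL(0)}v^k,e^{w_k})\,ge^{-tL(0)}.$$
Put $Y[u,\zeta]=Y(e^{\zeta L(0)}u,e^\zeta-1)$.

\begin{lem}\label{ltrace}
The series $F$ defines a meromorphic function on $\C^k$, with poles only where $w_i-w_j\in t\Z+2\pi\ii\Z$ for some $i\ne j$. It is supersymmetric in the pairs $(v^j,w_j)$, and
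\begin{gather}
F(v,w+t;\dots)=F(gv,w;\dots),\label{eperiod}\\
F(u,w+\zeta;v,w;\dots)=F(Y[u,\zeta]v,w;\dots),\label{eope}
\end{gather}
the latter as a Laurent expansion in $\zeta$. Suppose that $v^j\in\mathbf B$, that $0\le\re w_j\le t$, and that the $\im w_j$ have mutual distances at least $t/2\pi$ modulo $2\pi$. Then
\begin{equation}\label{eFbound}
|F|\le\exp\big(C/t+Ck^2\log(2/t)\big).
\end{equation}
\end{lem}

\begin{proof}
Since $d$ can be enlarged, we may assume $v^j\in\mathbf B$. Put $\gamma_j=\re(w_j-w_{j+1})$ for $j<k$ and $\gamma_k=t-\re(w_1-w_k)$, so that $\sum\gamma_j=t$. The terms of $F$ are the supertraces of Lemma \ref{lbound}, multiplied by exponentials of absolute value $e^{-\sum m_j\gamma_j}$. If all $\gamma_j\ge\gamma>0$, then $\sum m_j\gamma_j\ge(tm_-+\gamma m_+)/2$. Hence the sum of the absolute values of the terms is at most
\begin{equation}\label{eordered}
e^{C/t}\sum_{m\in\frac12\N}(2m+1)^k(m+2)^{Ck}e^{-\gamma m/2}\le e^{C/t}(Ck/\gamma)^{Ck}.
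\end{equation}

Let $P=\prod_{i<j}(e^{w_i}-e^{w_j})^p$, where $p$ is an even order of locality for $\mathbf B$. The formal series $PF$ is supersymmetric. So it converges absolutely whenever the $\re w_j$ are distinct and have diameter less than $t$. The sum of the absolute values of its terms is a convex function of $(\re w_j)_j$. Therefore $PF$ converges locally uniformly on the whole domain $|\re(w_i-w_j)|<t$. There (\ref{eope}) follows from associativity, applied to the trace over each $V_{(n)}$.

When all $\gamma_j>0$, cyclicity of the supertrace gives
$$F(v^1,w_1;\dots;v^k,w_k)=\pm F(v^2,w_2;\dots;v^k,w_k;gv^1,w_1-t),$$
with the Koszul sign. We can thus define $F$ on $\C^k$ by using (\ref{eperiod}) to move all the $w_j$ into a strip $b<\re w<b+t$, and the result is independent of $b$. Identity (\ref{eope}) persists by analytic continuation.

For (\ref{eFbound}), note that the hypothesis forces $k\le4\pi^2/t$. Cut the circle $\R/t\Z$ in the largest gap between the $\re w_j$. After translating some $w_j$ by $t$, at the cost of a factor $C^k$, the real parts $b_j$ lie in $[0,2t]$ and have diameter at most $t-t/k$. Put $\gamma=t/8k^4$. There is $\varepsilon\in(0,t/2k^2)$ such that each of the two sequences $(b_j\pm j\varepsilon)_j$ has mutual distances at least $\gamma$, because the excluded set has measure at most $2k^2\gamma$. After reordering, (\ref{eordered}) applies to both sequences. By convexity,
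$$|PF|\le C^{k^2}e^{C/t}(Ck/\gamma)^{Ck}$$
at the given point. Finally $|P|\ge(t/C)^{pk^2}$, by the hypothesis on the imaginary parts.
\end{proof}

Next we regard the torus as a cylinder of circumference $2\pi$ and of large length
$$\Lambda=4\pi^2/t,$$
and integrate around its short cycle.

\begin{lem}\label{lfunctional}
There is a linear functional $\Phi_t$ on $T$ with $\Phi_t(1)=\str_Vge^{-tL(0)}$ and with the following properties.

(a) For all words $X,X'$ and every relation $R$ with $s=\mu$, the series $\Phi_t(XRX')$ converges absolutely to $0$.

(b) Let $X$ be a word of degree zero with $k$ letters, whose vectors lie in a fixed finite set, and with levels $h_j$. If $d_1,\dots,d_{k-1}\ge1$ and $\sum d_j\le\Lambda-1$, then
$$|\Phi_t(X)|\le\exp\Big(C/t+Ck^2\log(2/t)+\sum_{j=1}^{k-1}h_jd_j\Big),$$
where $C$ depends on the finite set.
\end{lem}

\begin{proof}
By the change-of-coordinates formula (\cite[Section 4.2]{zhu}, \cite{h-book}) there is an operator $Z=\exp(\sum_{n\ge1}c_nL(n))$ such that $ZY(u,\zeta)=Y[Zu,\zeta]Z$. The formula involves only commutators with the $L(n)$, so it applies to superalgebras. Put $\kappa=t/2\pi\ii$, fix a value of $\log\kappa$, and set
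$$E(z)=Z\kappa^{L(0)}Z^{-1}e^{-zL(0)}.$$
If $x=e^z$ and $x+x_0=e^{z+\zeta}$, then
$$e^{-zL(0)}Y(u,x_0)=Y[e^{-(z+\zeta)L(0)}u,\zeta]\,e^{-zL(0)}.$$
Applying $Z^{-1}$, $\kappa^{L(0)}$ and $Z$ in turn, we get
\begin{equation}\label{echange}
E(z)Y(u,x_0)=Y[E(z+\zeta)u,\kappa\zeta]\,E(z).
\end{equation}

With $x_j=e^{z_j}$, define the multivalued function
$$G(v^1,x_1;\dots;v^k,x_k)=F(E(z_1)v^1,\kappa z_1;\dots;E(z_k)v^k,\kappa z_k).$$
It is supersymmetric, and its poles lie on $x_i/x_j\in e^{\Lambda\Z}$. By (\ref{eope}) and (\ref{echange}),
\begin{equation}\label{eGope}
G(u,x+x_0;v,x;\dots)=G(Y(u,x_0)v,x;\dots).
\end{equation}
By (\ref{eperiod}) and the choice of $g$, increasing $z_j$ by $2\pi\ii$ has the same effect as replacing $v^j$ by $\sigma_\mu^{-1}v^j$. Hence the integrand in
$$\Phi_t\big(v^1(n_1)\cdots v^k(n_k)\big)=\oint\!\cdots\!\oint G\big(x_1^{n_1+\cA_\mu}v^1,x_1;\dots;x_k^{n_k+\cA_\mu}v^k,x_k\big)\prod_j\frac{dx_j}{2\pi\ii}$$
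is single-valued. We integrate over circles $|x_j|=e^{p_j}$ with $p_1>\dots>p_k>p_1-\Lambda$. By Cauchy's theorem the result is independent of the $p_j$.

Inserting $\vac$ does not change $G$, which gives (a) for the vacuum relations. For (\ref{erelation}), let $x',x$ be the variables of $u,v$. Multiply the integrand of $Xu(m)v(n)X'$ by $(x'-x)^l$, and integrate $x'$ over circles just outside and just inside the circle of $x$. The binomial expansions converge uniformly, and the difference of the two integrals gives the first line of (\ref{erelation}). This difference is also the residue at $x'=x$, which by (\ref{eGope}) gives the sum in the second line.

For (b), enlarge $d$ to cover the finite set, and take $p_k=0$, $p_j-p_{j+1}=d_j$ and $0\le\im z_j\le2\pi$. The points $w_j=\kappa z_j$ satisfy the hypothesis of (\ref{eFbound}). For a letter $v(n)$ we have
$$E(z)x^{n+\cA_\mu}v\,dx=e^{-z\deg_\mu v(n)}\,E(0)e^{z\cN}v\,dz.$$
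The coordinates of $E(0)e^{z\cN}v$ in $\mathbf B$ are at most $(2/t)^C$ in absolute value. With $h_0=h_k=0$, the product of the scalar factors has absolute value $\exp(-\sum_j(h_{j-1}-h_j)p_j)=\exp(\sum_jh_jd_j)$. Now apply (\ref{eFbound}).
\end{proof}

\begin{lem}\label{ldecay}
There is no $\eta>0$ such that $|\Phi_t(1)|\le\exp(-\eta t^{-3/2})$ for all small $t>0$.
\end{lem}

\begin{proof}
Suppose there is. Consider $\varphi(y)=\str_Vge^{-L(0)/y}$ in the sector $|\arg y|\le5\pi/12$. There $|\varphi(y)|\le Ce^{C|y|}$ by Lemma \ref{lbound}, and $\varphi(y)\to1$ as $y\to0$ because $V_{(0)}=\C\vac$. The function $\psi(y)=\varphi(y)e^{\eta y^{3/2}}$ is bounded on the positive axis. Since $\cos(5\pi/8)<0$, it is $O(e^{-\eta'|y|^{3/2}})$ on the two boundary rays, for some $\eta'>0$.

Each half of the sector has opening less than $2\pi/3$, so $\psi$ is bounded by the Phragm\'en--Lindel\"of principle. Thus $\psi(\xi^{5/6})$ is bounded on $\re\xi\ge0$ and is $O(e^{-\eta'|\xi|^{5/4}})$ on the imaginary axis. But the logarithm of the modulus of a nonzero bounded holomorphic function on a half-plane is integrable on the boundary against $(1+|\xi|^2)^{-1}$. Hence $\psi=0$, a contradiction.
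\end{proof}

Here is the key result.

\begin{prop}\label{preal}
For every $\mu\in\R^r$ we have $M(\mu,\mu)\ne0$.
\end{prop}

\begin{proof}
Suppose that $M(\mu,\mu)=0$. Then $1\in T$ is a finite linear combination of negative words and of finite parts of series $XRX'$, all the omitted terms being negative. We may assume that everything has degree zero. By Lemma \ref{lfunctional}(a), for all words $A,B$,
\begin{equation}\label{einsert}
\Phi_t(AB)=\sum_\nu c_\nu\Phi_t(AX_\nu B),
\end{equation}
where $X_\nu$ runs over those negative words and omitted terms. The $c_\nu$ and $X_\nu$ do not depend on $t,A,B$.

The $X_\nu$ have lengths at most some $\ell$, and they involve only finitely many vectors. Along each series of omitted terms the coefficients grow polynomially, while one level decreases in steps of $1$ and the others stay fixed. This has two consequences. First, if $h(X)$ denotes the sum of the levels of $X$, then
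$$D=\sum_\nu|c_\nu|e^{h(X_\nu)}<\infty.$$
Second, there is $\delta>0$ such that each $X_\nu$ factors as $X'_\nu X''_\nu$ with $\deg_\mu X''_\nu\le-\delta$.

Apply (\ref{einsert}) $n$ times, each time at the last point of factorization:
$$\Phi_t(1)=\sum_{\nu_1}\cdots\sum_{\nu_n}c_{\nu_1}\cdots c_{\nu_n}\Phi_t\big(X'_{\nu_1}\cdots X'_{\nu_n}X''_{\nu_n}\cdots X''_{\nu_1}\big).$$
In the nested word the level between $X'_{\nu_n}$ and $X''_{\nu_n}$ is at most $-n\delta$. The sum of all its levels is at most $\sum_jh(X_{\nu_j})$, since nesting only lowers levels and repeats some negative ones.

Take $n=\lfloor t^{-1/2}\rfloor$. Use Lemma \ref{lfunctional}(b) with the gap $1+\Lambda/2$ between $X'_{\nu_n}$ and $X''_{\nu_n}$, and with all other gaps equal to $1$. This is allowed for small $t$, because then $n\ell+\Lambda/2\le\Lambda-1$. We obtain
$$|\Phi_t(1)|\le D^n\exp\big(C/t+C\ell^2n^2\log(2/t)-n\delta\Lambda/2\big).$$
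Here $n\delta\Lambda/2$ is asymptotic to $2\pi^2\delta t^{-3/2}$, while the other contributions to the exponent are $O(t^{-1}\log(2/t))$. This contradicts Lemma \ref{ldecay}.
\end{proof}

We now come to the main result of this section.

\begin{thm}\label{tsuper}
Let $V$ be a vertex operator superalgebra of finite type and let $\sigma$ be any automorphism of $V$. Then $V$ has a nonzero $\sigma$-twisted module. More precisely, $M(s,0)\ne0$ for some $s$ with $\sigma_s=\sigma$.
\end{thm}

\begin{proof}
The relations are polynomial in $s$. Treating $s_1,\dots,s_r$ as indeterminates and using $\deg_0$, we obtain a $\C[s]$-module $\mathbf M$ whose fiber at each point $s$ is $M(s,0)$.

First, the map $\C[s]\to\mathbf M$, $p\mapsto p\cdot1$, is injective. Indeed, let $p\cdot1=0$. As in the preceding proof, this identity uses negative words and omitted terms of bounded length, which involve finitely many vectors and each have a level at most $-\delta<0$. For all small $\mu\in\R^r$ these words are also negative for $\deg_\mu$. Hence $p(\mu)\cdot1=0$ in $M(\mu,\mu)$. By Proposition \ref{preal}, $p$ vanishes on a neighborhood of $0$ in $\R^r$, so $p=0$.

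Filter $\mathbf M$ by the total weight of the vectors occurring in a word. The lowest term of the filtration is $\C[s]\cdot1$. By (\ref{erelation}) with $l=0$, the letters supercommute on $\gr\mathbf M$. In particular those of negative degree act as zero. By (\ref{erelation}) with $l<0$, a letter $(u_lv)(n)$ acts on $\gr\mathbf M$ as a sum of products of letters of $u$ and $v$ if $l=-1$, and as zero if $l<-1$. So $\gr\mathbf M$ is generated from $1$ by the letters of nonnegative degree attached to a homogeneous basis of $H$. Only finitely many of these have degree zero. Let $\mathbf M^0$ be the part of $\mathbf M$ of degree zero. It follows that $\gr\mathbf M^0$ is a finitely generated module over a finitely generated commutative $\C[s]$-algebra.

By generic freeness \cite[Theorem 14.4]{ei}, such a module becomes free over $\C[s][p^{-1}]$ after some nonzero $p\in\C[s]$ is inverted. The successive quotients of the filtration of $\mathbf M^0[p^{-1}]$ are then projective, so $\C[s][p^{-1}]\cdot1$ is a direct summand. Therefore $M(s,0)\ne0$ whenever $p(s)\ne0$. The coset $s_0+\Z^r$ is Zariski dense, so it contains such a point $s$. Lemma \ref{lmodule} completes the proof.
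\end{proof}

If the eigenvalues of $\sigma$ have absolute value one, then $s_0$ is real. In this case $M(s_0,s_0)$ is a nonzero $\sigma$-twisted module graded by nonnegative real numbers, on which the modes have their usual degrees. For $\sigma$ of finite order it is an admissible module in the sense of \cite{dlm1}. The top level of such a module is a module for the twisted Zhu algebra, and simple modules for this algebra correspond to simple admissible modules \cite{dlm1}. Thus we have:

\begin{coro}
Let $V$ be a strongly finitely generated vertex operator algebra of CFT type and let $\sigma$ be an automorphism of finite order. Then $A_\sigma(V)\ne0$, and $V$ has a simple admissible $\sigma$-twisted module.
\end{coro}

Theorem \ref{tsuper} applies, for example, to the simple affine vertex algebras and to the simple $W$-algebras with their Dynkin grading \cite{kw}, at every noncritical level.

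\section{Twisted modules for conformal quantum vertex algebras}

In this section we prove the converse of Theorem \ref{tconstruction} and apply it to the algebras $V_{\mathbf Q}$. Throughout, $V$ is an irreducible conformal weak quantum vertex algebra of finite type, so that Remark \ref{rfacts}(c) applies.

\begin{lem}\label{lconstant}
The operator $\cS=\cS(x)$ is independent of $x$ and commutes with $L(n)\otimes1$ and $1\otimes L(n)$ for all $n$.
\end{lem}

\begin{proof}
We have $\cS(x)(\omega\otimes u)=\omega\otimes u$ by Definition \ref{dfinite}(i). Applying (\ref{ehexagon}) to $\omega\otimes v\otimes u$ shows that $\cS(x)$ commutes with all $L(n)\otimes1$. The rest follows from (\ref{eunitary}) and $L(-1)=\cD$.
\end{proof}

Put $c(u\otimes v)=\cS(v\otimes u)$. Then $c^2=1$, $c$ satisfies the braid relation, and $c$ maps $V_{(m)}\otimes V_{(n)}$ onto $V_{(n)}\otimes V_{(m)}$. We attach a bialgebra to $c$ in the manner of \cite{frt}. Choose a basis $(e_i)$ of $V$ consisting of weight vectors. Let $\cB$ be the free algebra on symbols $t_{ij}$ with $\wt e_i=\wt e_j$, with coproduct $t_{ij}\mapsto\sum_lt_{il}\otimes t_{lj}$ and counit $\varepsilon(t_{ij})=\delta_{ij}$. It acts on each $V_{(n)}$ by
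$$c(e_i\otimes v)=\sum_jt_{ij}v\otimes e_j.$$
The vectors $\vac$ and $\omega$ are $\cB$-invariant, and by (\ref{ehexagon}) all products $u\otimes v\mapsto u_mv$ are $\cB$-linear. An automorphism is $\cB$-linear exactly when it is $\cS$-central.

Let $\cC$ be the full subcategory of $\cB$-modules formed by the subquotients of finite direct sums of tensor products of the $V_{(n)}$. It is an abelian monoidal category.

\begin{lem}\label{lcategory}
The category $\cC$ has a symmetry extending $c$, and it is rigid.
\end{lem}

\begin{proof}
For direct sums $X,Y$ of tensor products of weight spaces, iterating $c$ gives maps $c_{X,Y}:X\otimes Y\to Y\otimes X$. They are $\cB$-linear by the braid relation, they satisfy the hexagon axioms, and $c_{Y,X}c_{X,Y}=1$. In a basis $(x_i)$ of $X$ they have the form
$$c_{X,Y}(x_i\otimes y)=\sum_jb_{ij}y\otimes x_j,$$
with $b_{ij}\in\cB$ independent of $Y$. Hence $c_{X,Y}$ maps $X\otimes Y'$ into $Y'\otimes X$ for each submodule $Y'$, and onto it by a dimension count. Taking inverses gives the same for submodules of $X$. So the maps descend to subquotients, where they still have the displayed form. They are therefore natural in the second argument and, by taking inverses, in the first.

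For an object $X$, regard the action $\pi_X$ as an element of the convolution algebra $\Hom(\cB,\End X)$. Since $\cB$ is a union of finite-dimensional subcoalgebras, a left inverse $\bar\pi_X$ of $\pi_X$ is a two-sided inverse. On each of these subcoalgebras it is a convolution polynomial in $\pi_X$, so its values preserve every submodule of $X$. The convolution inverse of an algebra map is an anti-homomorphism. Its transpose makes $X^*$ a $\cB$-module dual to $X$, and subquotients of $X^*$ are then dual to the subquotients of $X$. Duals also pass to sums and tensor products. So it suffices to find $\bar\pi_X$ for $X=V_{(n)}$ and to show that $X^*\in\cC$.

For $0\ne v\in X$, the span of all $u_mv$ is a submodule of $V$ by weak associativity (see \cite[Lemma 2.3]{kl}). By irreducibility it contains $\vac$. Let $\beta(u,v)\vac$ be the component of weight zero in $\sum_mu_mv$. For large $d$, with $X'=\bigoplus_{j\le d}V_{(j)}$, the $\cB$-linear pairing $\beta:X'\otimes X\to\C$ gives an injective linear map $P:X\to(X')^*$. Its invariance reads
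$$\sum\pi_{X'}(b_{(1)})^*P\pi_X(b_{(2)})=\varepsilon(b)P\qquad(b\in\cB).$$
If $QP=1$, then $b\mapsto Q\pi_{X'}(b)^*P$ is a left inverse of $\pi_X$. Finally $\beta$ induces a surjective $\cB$-linear map $X'\to X^*$, so $X^*\in\cC$.
\end{proof}

We shall use Deligne's theorem \cite[Proposition 0.5 and Th\'eor\`eme 0.6]{de} in the following form. Consider a $\C$-linear abelian rigid symmetric tensor category whose unit has endomorphism algebra $\C$. Suppose that it is finitely tensor generated, and that for each object $X$ the length of $X^{\otimes n}$ is finite and grows at most exponentially. Then it has an exact faithful $\C$-linear symmetric monoidal functor to finite-dimensional super vector spaces.

The following is the main result of the paper.

\begin{thm}\label{tmain}
Let $V$ be an irreducible conformal weak quantum vertex algebra of finite type, and let $\sigma$ be any automorphism of $V$ fixing $\omega$. The following conditions are equivalent.

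(a) $(V,\sigma)\cong(\langle U\rangle_\theta,\theta)$ for some vector space $W$ and some $\cS$-local set $U\subset\El(W)$.

(b) $V$ has a nonzero $\sigma$-twisted module.

(c) $1\otimes\sigma$ commutes with $\cS$.

\noindent If $\sigma^N=1$, the set $U$ in (a) can be taken to be a graded subspace of $\Hom(W,W((x^{1/N})))$.
\end{thm}

\begin{proof}
Let $W$ be a nonzero twisted module. By (\ref{emod2}) the kernel of $Y_W$ is a submodule of $V$. It does not contain $\vac$, so it is zero. The space $U=Y_W(V)$ is $\cS$-local by Proposition \ref{ptransfer}, and $Y_W$ is an isomorphism from $(V,\sigma)$ onto $(\langle U\rangle_\theta,\theta)$. This proves that (b) implies (a), and also the last assertion. By Theorem \ref{tconstruction}, (a) implies (c).

Assume (c). By Lemma \ref{lconstant}, the modules $M(s,0)$ of Section 4 are defined for $V$. By strong finite generation, $\cC$ is tensor generated by finitely many $V_{(n)}$, and the length of $X^{\otimes n}$ is at most $(\dim X)^n$. So Deligne's theorem gives a functor $\Omega$ from $\cC$ to super vector spaces. Put
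$$\widetilde V=\bigoplus_n\Omega(V_{(n)}),\qquad\tilde\sigma=\Omega(\sigma).$$

The algebra $V$ satisfies the Jacobi identity with the flip replaced by $c$ (see \cite[Section 2]{ltw}). Each coefficient of this identity, restricted to a tensor product of three weight spaces, is a finite linear relation among morphisms of $\cC$. The same is true of the vacuum axioms, the conditions on the $L(n)$, and the statement that $\sigma$ is an automorphism. Strong generation by $\bigoplus_{0<n\le d}V_{(n)}$ says that certain morphisms are surjective. All of this is preserved by $\Omega$. Hence $\widetilde V$ is a vertex operator superalgebra of finite type with automorphism $\tilde\sigma$. On each weight space $\sigma$ and $\tilde\sigma$ have the same minimal polynomial, and $\Omega$ carries the generalized eigenspaces and the operators $\cA_s$ of $V$ to those of $\widetilde V$.

The tensor algebra $T$ of $V$ is a direct sum of objects of $\cC$, and the negative words span the sum of some of these summands. Modulo negative words, the span of the elements $XRX'$ is a sum of images of morphisms of $\cC$. Thus $M(s,0)=0$ exactly when the summand $\C1$ lies in the sum of finitely many of these images. The functor $\Omega$ takes these data to the corresponding data for $\widetilde V$. Being exact and faithful, it preserves and reflects this inclusion. By Theorem \ref{tsuper} for $\widetilde V$, we conclude that $M(s,0)\ne0$ for $V$, for some $s$ with $\sigma_s=\sigma$. Now Lemma \ref{lmodule} gives (b).
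\end{proof}

Finally, let $\mathbf Q=(q_{ij})$ be a square complex matrix with $q_{ij}q_{ji}=1$. The quantum vertex algebra $V_{\mathbf Q}$ of \cite{kl} is irreducible and conformal, of CFT type, and strongly generated by vectors $u^{(i)},v^{(i)}$ of weight $\frac12$. These satisfy
$$u^{(i)}\cdot u^{(j)}\sim q_{ij}\,u^{(j)}\cdot u^{(i)},\quad v^{(i)}\cdot v^{(j)}\sim q_{ij}\,v^{(j)}\cdot v^{(i)},\quad u^{(i)}\cdot v^{(j)}\sim q_{ji}\,v^{(j)}\cdot u^{(i)},$$
and $\omega=\frac12\sum_i(v^{(i)}_{-2}u^{(i)}-q_{ii}u^{(i)}_{-2}v^{(i)})$. Let $\tau_i$ be the automorphism that multiplies $u^{(j)}$ by $q_{ij}$ and $v^{(j)}$ by $q_{ij}^{-1}$. By (\ref{ehexagon}) and (\ref{eunitary}), a vector $a$ which is a monomial in the generators satisfies $a\cdot b\sim\tau b\cdot a$ for all $b$, where $\tau$ is the corresponding product of the $\tau_i^{\pm1}$. The $\tau_i$ fix $\omega$, so Definition \ref{dfinite} is satisfied, and Theorem \ref{tmain} gives:

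\begin{coro}
Let $\sigma$ be an automorphism of $V_{\mathbf Q}$ fixing $\omega$. Then $V_{\mathbf Q}$ has a nonzero $\sigma$-twisted module if and only if $\sigma$ commutes with all the $\tau_i$.
\end{coro}

\begin{example}
The automorphisms $\theta_N$ treated in \cite{ltw} are diagonal on the generators, so they satisfy this condition. Now take the $2\times2$ matrix with $q_{11}=q_{22}=1$ and $q_{12}=q_{21}=-1$. Exchanging the indices $1$ and $2$ defines an involution $\sigma$ of $V_{\mathbf Q}$ fixing $\omega$, and $\sigma\tau_1\sigma=\tau_2\ne\tau_1$. Hence this irreducible conformal quantum vertex algebra has no nonzero $\sigma$-twisted module.
\end{example}

\end{document}
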